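\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sint}{\operatorname{int}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
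\newcommand{\SM}{\setminus}
\newcommand{\E}{\varnothing}

\title{Crossed products by homeomorphisms which need not be minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be an arbitrary homeomorphism of a compact metric space $X$ of finite covering dimension. We give necessary and sufficient conditions, in terms of orbits, invariant measures and K-theory, for $C^*(\Z,X,h)$ to have tracial rank zero, and also for it to have real rank zero. For minimal $h$ both criteria reduce to the dense range condition of Lin and Phillips. In general neither property implies the other. Finite dimensionality can be replaced by a small boundary property, which for minimal $h$ means mean dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact metric space, let $h\colon X\to X$ be a homeomorphism, and set $A=C^*(\Z,X,h)$. Suppose first that $X$ is infinite and finite dimensional and that $h$ is minimal. Lin and Phillips~\cite{LP} proved that $A$ has tracial rank zero, and hence real rank zero, if the image of $K_0(A)$ is dense in $\Aff(T(A))$. The condition is necessary for both conclusions.

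Later work has weakened the assumptions on the space and on the group. Toms and Winter~\cite{TW} showed that $A$ absorbs the Jiang--Su algebra, and Elliott and Niu~\cite{EN1} that mean dimension zero suffices for this. The converse was proved recently in~\cite{OA}; see also~\cite{EN2}. Real rank zero alone does not imply absorption~\cite{AGL}. Glasner and Liu~\cite{GL} treat free minimal actions of all countably infinite amenable groups on finite dimensional spaces, and Elek and Tim\'ar~\cite{ET} treat minimal principal amenable ample groupoids. All these algebras are simple. For nonminimal $h$, the closest results we know concern the Cantor set: essentially minimal systems~\cite{HPS}, and systems with finitely many minimal sets~\cite{BNS, Ext}.

Here we remove minimality altogether. The dense range condition must then be imposed on ideals, and we begin by explaining how.

For an open invariant set $U\subset X$, let $I_U=C^*(\Z,U,h)$ be the corresponding ideal of $A$. A subset of $U$ \emph{generates} $U$ if its translates cover $U$, and $U$ is \emph{cocompact} if it is generated by a compact set. Let $M(U)$ be the cone of invariant Radon measures on $U$, with the vague topology. These measures may be infinite. Each $\mu\in M(U)$ gives a densely defined trace $\tau_\mu$ on $I_U$. An orbit is \emph{proper in} $U$ if it lies in $U$ and meets each compact subset of $U$ in a finite set. Its counting measure then belongs to $M(U)$.

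For cocompact $U$, let $\Aff_\Z(U)$ be the group of continuous, additive, positively homogeneous functions $M(U)\to\R$ which take integer values on the counting measures of proper orbits. We give it the topology of uniform convergence on a compact base of the cone. The formula $\rho_U(\eta)(\mu)=\tau_\mu(\eta)$ defines a homomorphism $\rho_U\colon K_0(I_U)\to\Aff_\Z(U)$. Consider the following conditions.
\begin{itemize}
\item[(F)] $h$ has no periodic points.
\item[(C)] Every open invariant set is a union of cocompact open invariant sets.
\item[(D)] $\rho_U$ has dense range for every nonempty cocompact open invariant set $U$.
\item[(R)] For every $x\in X$, the limit sets $\alpha(x)$ and $\omega(x)$ intersect.
\item[(L)] $K_0(A)\to K_0(A/I_U)$ is surjective for every open invariant set $U$.
\end{itemize}
Call a Borel set $Z$ \emph{negligible} if $\mu(Z\cap U)=0$ for every open invariant $U$ and every $\mu\in M(U)$. We also use the following form of the small boundary property.
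\begin{itemize}
\item[(S)] $X$ has a basis of open sets with negligible boundaries.
\end{itemize}

\begin{thm}\label{TM}
Let $h$ be a homeomorphism of a compact metric space $X$, and let $A=C^*(\Z,X,h)$. Suppose that $X$ has finite covering dimension, or that (S) holds. Then:
\begin{itemize}
\item[(1)] $A$ has tracial rank zero if and only if (F), (C), (D) and (R) hold.
\item[(2)] $A$ has real rank zero if and only if (F), (C), (D) and (L) hold.
\end{itemize}
\end{thm}

If $h$ is minimal and $X$ is infinite, then (F), (C), (R) and (L) are automatic, and (D) says that $K_0(A)$ has dense image in $\Aff(T(A))$. Moreover, (S) is then equivalent to mean dimension zero~\cite{Ld}. So Theorem~\ref{TM} contains the tracial rank theorem of~\cite{LP} and its extension to mean dimension zero. The proof uses no classification or absorption theorem.

The conditions have antecedents. The analogs of (C) and (L) characterize real rank zero for separable purely infinite C*-algebras~\cite{PR}. For simple finite algebras absorbing the Jiang--Su algebra, the criterion is a density condition~\cite{Rr}. The integrality constraint in $\Aff_\Z(U)$ is modeled on the density theorem of Goodearl and Handelman~\cite{GH}, and (R) is Hadwin's condition for strong quasidiagonality~\cite{Hd}. For finite dimensional $X$ the theorem is a complete answer. For infinite dimensional $X$ it is not. We do not know whether tracial rank zero implies (S), although for minimal $h$ this follows from~\cite{OA}. Real rank zero does not imply (S), by \cite{AGL} and~\cite{EN1}.

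Two features of the minimal case are lost. There need be no set which is small relative to every ideal, and $A$ may contain infinite projections, so that cancellation is unavailable. To approximate a selfadjoint element by invertible ones, we separate the orbits according to how much spectrum the element has near zero. Where it has little, the problem lives in an AF algebra. Elsewhere, (L) gives a solution in a matrix algebra, and (D) lets us correct its relative dimension. A comparison theorem then moves the solution back into $A$, one small piece at a time. For tracial rank zero, we use (R) to find towers whose two ends nearly agree. As in~\cite{LP}, Berg's technique~\cite{Bg} closes such a tower into a loop. In our arrangement the loops give the finite dimensional subalgebra directly, and no orbit breaking subalgebra is needed.

Section~\ref{Sec:Meas} treats measures, boundaries and towers, and Section~\ref{Sec:Comp} treats comparison. The conditions for real rank zero and tracial rank zero are proved sufficient in Sections~\ref{Sec:RR} and~\ref{Sec:TR}, and necessary in Section~\ref{Sec:Nec}. Section~\ref{Sec:Ex} contains examples.

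We write $a\precsim b$ for Cuntz subequivalence, and $\Her(a)$ for the hereditary subalgebra generated by $a$. For $V\subset X$ open, $\Her(V)$ is the hereditary subalgebra of $A$ generated by $C_0(V)$. We often use the fact that, for positive $a$ and $b$, the inequality $\|a-b\|<t$ implies $(a-t-s)_+\precsim(b-s)_+$ for $s\geq0$. Tracial rank was defined for nonsimple algebras by Lin~\cite{Ln}. We use the following form of the definition; see \cite{HLX} for its simplification.

\begin{dfn}\label{DTR}
A unital C*-algebra $A$ has \emph{tracial rank zero} if the following holds. Let $\cF\subset A$ be finite, let $\ep>0$ and $n\in\N$, let $b\in A_+$ have norm $1$, and let $0<\sigma_2<\sigma_1<1$. Then there is a finite dimensional subalgebra $E\subset A$, with identity $p$, such that:
\begin{itemize}
\item[(1)] $\|[a,p]\|<\ep$ for $a\in\cF$.
\item[(2)] $\dist(pap,E)<\ep$ for $a\in\cF$.
\item[(3)] $\big((1-p)b(1-p)-\sigma_1\big)_+\otimes 1_n\precsim(pbp-\sigma_2)_+$.
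\end{itemize}
\end{dfn}

\section{Invariant measures and towers}\label{Sec:Meas}

\begin{ntn}
Let $u\in A$ be the standard unitary, so that $ufu^*=f\circ h^{-1}$. For $x\in X$, let $\pi_x$ be the representation on $l^2(\Z)$ given by $\pi_x(f)\delta_n=f(h^nx)\delta_n$ and $\pi_x(u)\delta_n=\delta_{n+1}$. The map $x\mapsto\pi_x(a)$ is strongly continuous. Thus $\rank\pi_x(a)$ is lower semicontinuous, and it is constant on orbits. If $Z$ is closed and invariant, the $\pi_x$ for $x\in Z$ form a faithful family of representations of $A/I_{X\SM Z}$.

For $\mu\in M(U)$, the algebra $A$ maps into $\cM_\mu=L^\infty(U,\mu)\rtimes\Z$, which has the semifinite trace $\tau_\mu(a)=\int\langle\pi_x(a)\delta_0,\delta_0\rangle\,d\mu(x)$. We extend $\tau_\mu$ to matrices without normalizing. For $y\in M_k(A)_+$, let $d_\mu(y)\in[0,\infty]$ be the trace of the support projection of $y$.

Let $J_U$ be the algebraic ideal of $A$ generated by $C_c(U)$. It is dense in $I_U$, so it contains the Pedersen ideal of $I_U$, and $K_0(J_U)=K_0(I_U)$. Its elements are of trace class in every $\cM_\mu$. The identity $\tau_\mu(afb)=\tau_\mu(fba)$ shows that for $c\in J_U$ there is $\ph\in C_c(U)$ with $\tau_\mu(c)=\mu(\ph)$ for all $\mu\in M(U)$. Every class in $K_0(I_U)$ has the form $[P]-[1_l]$ with $P-(1_l\oplus0)$ a matrix over $J_U$, and $\rho_U$ sends it to $\mu\mapsto\tau_\mu(P-(1_l\oplus0))$.
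\end{ntn}

Under (F), every ideal of $A$ has the form $I_U$, and every primitive ideal is the kernel of some $\pi_x$; see~\cite{Tm}. Condition (C) then says that $\Prim(A)$ has a basis of compact open sets. Finite unions of cocompact sets are cocompact. So (C) implies that $I_U$ is the closure of the directed union of the ideals $I_{U'}$ with $U'\subset U$ cocompact. In particular, for $a\in(I_U)_+$ and $t>0$, the element $(a-t)_+$ lies in one of these ideals.

From now on, ``cocompact set'' means cocompact open invariant set. Let $U$ be a nonempty cocompact set. If $\psi\in C_c(U)_+$ and $\{\psi>0\}$ generates $U$, then $\{\mu\in M(U)\colon\mu(\psi)=1\}$ is a compact base of $M(U)$. We use Dini's Theorem on this base without further comment. The functions $\mu\mapsto\mu(\ph)$, for $\ph\in C_c(U,\R)$, are uniformly dense in the continuous affine functions on it. Using a partition of unity and invariance, one can replace $\ph$ by a function with the same integrals and with support in any given open generating set.

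\begin{lem}\label{Avg}
Let $U$ be cocompact and let $x\in U$. The closure of the orbit of $x$ carries a nonzero element of $M(U)$. Suppose moreover that $\ph,\psi\in C_c(U)_+$, that $\{\psi>0\}$ generates $U$, and that $\mu(\ph)>3\mu(\psi)$ for all nonzero $\mu\in M(U)$. Then there is $L$ such that
\[
\sum_{|n|\leq L}\ph(h^nx)>\sum_{|n|\leq 2L}\psi(h^nx).
\]
\end{lem}

\begin{proof}
Set $N(L)=\sum_{|n|\leq L}\psi(h^nx)$. This is eventually positive and grows at most linearly, so $N(2L)\leq3N(L)$ for arbitrarily large $L$. For these $L$, let $\nu_L$ be the counting measure on the orbit segment indexed by $[-L,L]$, divided by $N(L)$.

Every $f\in C_c(U)$ is dominated by a finite sum of translates of $\psi$. Hence $\nu_L(f)$ is bounded, and a subsequence converges vaguely to a measure $\nu$ with $\nu(\psi)=1$. Also
\[
\nu_L(f\circ h-f)=N(L)^{-1}\big(f(h^{L+1}x)-f(h^{-L}x)\big)\to0.
\]
This is clear if $N(L)\to\infty$, and otherwise $\sum_n|f(h^nx)|<\infty$. So $\nu\in M(U)$, which proves the first statement. For the second, $\nu(\ph)>3$, so $\sum_{|n|\leq L}\ph(h^nx)>3N(L)\geq N(2L)$ for suitable $L$.
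\end{proof}

The next proof is the only one which uses finite dimensionality. It is a general position argument of the kind in~\cite{Kl}, with an extra step to handle infinite measures.

\begin{prp}\label{FD}
If $X$ has finite covering dimension, then (F) and (C) imply (S).
\end{prp}

\begin{proof}
For $W\subset X$ open, let $D_W$ be the set of $x\in W$ such that $h^nx\notin W$ for all $n\neq0$. It is closed in $W$. We claim that it is zero dimensional. Let $x\in D_W$, and let $W'\subset W$ be an open neighborhood of $x$. By (C), there is a cocompact $U$ containing $x$ and contained in the union of the translates of $W'$. Then $U$ is generated by a compact set $K\subset U\cap W'$. Therefore $U\cap D_W=K\cap D_W$ is a compact open subset of $D_W$ contained in $W'$. This proves the claim.

Let $d=\dim(X)$. Let $D$ be the union of the sets $D_W$, for $W$ in a countable basis. It is a countable union of compact zero dimensional sets. So the functions $f\in C(X,\R)$ with no zero in $D$ form a residual set.

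Next, let $Q$ be a compact set such that $h^{n_0}Q,\dots,h^{n_d}Q$ are disjoint. Maps $Q\to\R^{d+1}$ can be approximated by maps which omit $0$. By the Tietze Extension Theorem, the functions $f$ for which $f\circ h^{n_0},\dots,f\circ h^{n_d}$ have no common zero in $Q$ form a dense open set. By (F), countably many such conditions ensure that $f$ vanishes at most $d$ times on each orbit.

Let $f$ have both generic properties, and let $\mu\in M(U)$. Let $B$ be a compact subset of $U\cap\{f=0\}$, and let $W$ be an open neighborhood of $B$ with compact closure in $U$. By invariance,
\[
\int_B\#\{n\colon h^nx\in W\}\,d\mu(x)=\int_W\#\{n\colon h^nx\in B\}\,d\mu(x)\leq d\cdot\mu(W)<\infty.
\]
The first integrand is infinite everywhere, because $B\cap D=\E$. So $\mu(B)=0$, and $\{f=0\}$ is negligible. The sets $\{f>0\}$, for such $f$, form a basis.
\end{proof}

\emph{For the rest of this section, and in Sections~\ref{Sec:Comp}, \ref{Sec:RR} and~\ref{Sec:TR}, we assume (F) and (S).}

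Let $\cB$ be the invariant Boolean algebra of Borel sets with negligible boundary. A \emph{gauge} for a nonempty cocompact set $U$ is a compact set $K\in\cB$, contained in $U$, whose interior generates $U$. Every compact subset of $U$ lies in the interior of a gauge.

Let $K$ be a gauge, and let $W\in\cB$ have compact closure in $U$. Then $\mu\mapsto\mu(W)$ belongs to $\Aff_\Z(U)$. By Dini's Theorem, for $\ep>0$ there are a compact set $C\subset\sint(W)$ and an open set $V\supset\overline W$ such that $\mu(V\SM C)\leq\ep\mu(K)$ for all $\mu\in M(U)$.

\begin{lem}\label{Marker}
Let $K\in\cB$ and $L\in\N$. There is $S\in\cB$, with $S\subset K$, such that the sets $h^jS$ for $|j|\leq L$ are disjoint and every orbit which meets $K$ meets $S$.
\end{lem}

\begin{proof}
Partition $K$ into finitely many sets in $\cB$, each having the disjointness property. Go through them in order, keeping those points which do not lie within $2L$ steps of a point kept earlier.
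\end{proof}

The following lemma is a version of the quasitiling argument of Ornstein and Weiss~\cite{OW}. The size of an orbit segment is measured by its number of visits to a gauge, rather than by its length. When $\ell\geq0$ is fixed and $I=[a,b]$ is an interval in $\Z$, we write $I^\circ=[a+\ell,\,b-\ell]$.

\begin{lem}\label{Towers}
Let $K$ be a gauge for $U$, let $\ell\geq0$, and let $\theta>0$. For each $x\in K$, let $\cJ_x$ be a set of finite intervals such that every finite subset of $\Z$ is contained in one of them. For $I\in\cJ_x$, let $V_{x,I}$ be a neighborhood of $x$. Then there are finitely many open sets $W_i\in\cB$, points $x_i\in K$, and intervals $I_i\in\cJ_{x_i}$, such that:
\begin{itemize}
\item[(1)] $W_i\subset K\cap V_{x_i,I_i}$ and $0\in I_i^\circ$.
\item[(2)] The sets $h^jW_i$, for all $i$ and all $j\in I_i$, are disjoint.
\item[(3)] $\mu\big(K\SM\bigcup_i\bigcup_{j\in I_i^\circ}h^jW_i\big)\leq\theta\mu(K)$ for all $\mu\in M(U)$.
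\end{itemize}
\end{lem}

\begin{proof}
Set $N_y(I)=\#\{j\in I\colon h^jy\in K\}$. Let $L\in\N$ and $x\in K$. We can choose $I=[a,b]\in\cJ_x$, with $0\in I^\circ$, such that
\begin{equation}\label{Eq:Collar}
N_y\big([a-L,\,b+L]\SM I^\circ\big)\leq\tfrac13\theta N_y(I)
\end{equation}
for all $y$ near $x$. Indeed, if the orbit of $x$ visits $K$ finitely often, a large $I$ makes the left side zero. Otherwise the orbit visits $\sint(K)$ infinitely often, and the left side is at most $2L+2\ell$.

Therefore $K$ has a finite partition into sets $W\in\cB$, each contained in some $V_{x,I}$ and labelled by this interval $I=I_W$, with the following properties: (\ref{Eq:Collar}) holds on $W$, the number $N_y(I_W)$ is constant on $W$, and the sets $h^jW$ for $j\in I_W$ are disjoint. For $y\in W$, call $\{h^jy\colon j\in I_W\}$ the \emph{segment} of $y$, and call $N_y(I_W)$ its \emph{weight}.

Choose $R$ with $(2/3)^R<\theta/3$. Construct partitions $\mathcal W_1,\dots,\mathcal W_R$ of this kind successively, each time taking $L$ larger than the lengths of all intervals used before. Now process $\mathcal W_R,\dots,\mathcal W_1$ in this order, and the members of each partition in order of decreasing weight. From each $W$, keep the points whose segments are disjoint from all segments kept earlier. The points kept form a set in $\cB$.

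Let $K_r$ be the part of $K$ not covered by the segments kept from $\mathcal W_r,\dots,\mathcal W_R$, with $K_{R+1}=K$. Consider the points of $K_{r+1}$ whose $\mathcal W_r$-segment meets a segment kept from $\mathcal W_{r+1},\dots,\mathcal W_R$. By~(\ref{Eq:Collar}) and invariance, they have measure at most $\frac13\theta\mu(K)$. For any other point $y\in K_{r+1}$, the $\mathcal W_r$-segment of $y$ meets a segment $G$, kept from $\mathcal W_r$, of at least the same weight.

If $G$ has weight $c$, at most $3c$ points $y$ are attached to $G$ in this way. To see this, note that all such points to the left of $G$ lie in the segment of the leftmost one, and similarly on the right. By invariance,
\[
\mu(K_{r+1})\leq\tfrac13\theta\mu(K)+3\big(\mu(K_{r+1})-\mu(K_r)\big).
\]
Iterating gives $\mu(K_1)\leq\big((2/3)^R+\theta/3\big)\mu(K)$. By~(\ref{Eq:Collar}), passing from the intervals $I$ to the intervals $I^\circ$ costs at most $\frac13\theta\mu(K)$. Take the $W_i$ to be the interiors of the sets kept.
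\end{proof}

\section{Comparison}\label{Sec:Comp}

Throughout this section, $U$ is a nonempty cocompact set. We begin with commutative elements. The greedy matching below, and its combination with a doubling estimate, follow the ideas of~\cite{DZ} and~\cite{Nr}.

\begin{lem}\label{Match}
Let $K_1,\dots,K_m\subset U$ be compact and let $O_1,\dots,O_l\subset U$ be open. Suppose $\sum_i\mu(O_i)>3\sum_j\mu(K_j)$ for all nonzero $\mu\in M(U)$. Then there are $f_j\in C(X)_+$, strictly positive on $K_j$, and $g_i\in C_c(O_i)_+$, such that $\bigoplus_jf_j\precsim\bigoplus_ig_i$.
\end{lem}

\begin{proof}
Enumerate the triples $(n,j,i)$, with $n\in\Z$, in order of increasing $|n|$. At the step $(n,j,i)$, replace the current pair $(K_j,O_i)$ by
\[
(K_j\SM h^{-n}O_i,\ O_i\SM h^nK_j),
\]
and regard each point $x$ removed from $K_j$ as matched with the point $h^nx$ removed from $O_i$. The sets $K_j$ stay compact and the sets $O_i$ stay open.

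Let $x\in K_j$. By Dini's Theorem there are $\ph\leq\sum_i1_{O_i}$ and $\psi\geq\sum_j1_{K_j}$ to which Lemma~\ref{Avg} applies. So for some $L$, the orbit of $x$ has more visits to the $O_i$ in $[-L,L]$ than visits to the $K_j$ in $[-2L,2L]$, both counted with multiplicity. If $x$ were never matched, each of the former would be matched at a step with $|n|\leq L$, hence with one of the latter. This is impossible. By compactness, all the $K_j$ are empty after finitely many steps, and at that stage the conclusion is trivial.

We now work backwards. Suppose $f_j'$ and $g_i'$ give the conclusion after the step $(n,j,i)$. For the sets before this step, $Q=K_j\cap\{f_j'=0\}$ is compact, and $h^nQ\subset O_i\SM\supp(g_i')$. Choose $k\in C(X)_+$, strictly positive on $Q$, with $k\circ h^{-n}\in C_c(O_i\SM\supp(g_i'))$. Then $f_j=f_j'+k$ and $g_i=g_i'+k\circ h^{-n}$, with the other functions unchanged, give the conclusion before the step.
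\end{proof}

\begin{lem}\label{Blocks}
Let $z\in M_k(A)_+$ and $t>0$. There is $\ell$ with the following property. Let $W_i$ be finitely many open sets and $I_i$ intervals such that the sets $h^jW_i$, for $j\in I_i$, are all disjoint. Let $H_i\subset l^2(I_i^\circ)\otimes\C^k$ be subspaces such that $\langle\pi_x(z)\xi,\xi\rangle\geq t\|\xi\|^2$ for $x\in W_i$ and $\xi\in H_i$. Then $\bigoplus_if_i\otimes1_{\dim H_i}\precsim z$ for all $f_i\in C_0(W_i)_+$.
\end{lem}

\begin{proof}
Choose a selfadjoint $z_0=\sum_{|j|\leq\ell}a_ju^j$, with $a_j\in M_k(C(X))$, such that $\|z-z_0\|<t/3$. Let $v$ be the matrix with columns $\sum_ju^jf_i^{1/2}\xi(j)$, where $\xi$ runs through an orthonormal basis of $H_i$, for each $i$. Then $v^*v=\bigoplus_if_i\otimes1_{\dim H_i}$. In any $\pi_x$, the vectors coming from different passages through the towers have supports more than $\ell$ apart. Therefore $v^*z_0v\geq\frac23t\,v^*v$, and so $v^*zv\geq\frac13t\,v^*v$.
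\end{proof}

\begin{prp}\label{Comp}
Let $K\subset U$ be compact, let $m\in\N$, and let $y\in M_k(A)_+$. Suppose $d_\mu(y)>3m\mu(K)$ for all nonzero $\mu\in M(U)$. Then there is $f\in C_c(U)$, with $0\leq f\leq1$ and $f=1$ on $K$, such that $f\otimes1_m\precsim y$.
\end{prp}

\begin{proof}
Let $(g_n)$ be an increasing approximate identity in $C_c(U)$, and set $y_n=y^{1/2}g_ny^{1/2}$. The elements $z_n=y_n(y_n+1/n)^{-1}$ lie in $M_k(J_U)$, and $\tau_\mu(z_n)$ increases to $d_\mu(y)$. By Dini's Theorem, there are $n$ and a positive contraction $g\in C_c(U)$ such that $z=gz_ng$ satisfies $\tau_\mu(z)>3m\mu(K)$ for all nonzero $\mu$. We have $0\leq z\leq1$ and $z\precsim y$.

Let $\ph(x)$ be the trace of the $(0,0)$ block of $\pi_x(z)$. Then $0\leq\ph\leq k$ and $\tau_\mu(z)=\mu(\ph)$. Choose a gauge $K'$ with $\supp(g)\subset\sint(K')$, and $t>0$ such that
\[
\mu(\ph)-(2k+1)t\mu(K')>3m\mu(K)
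\]
for all nonzero $\mu$. Take $\ell$ from Lemma~\ref{Blocks}.

Let $x\in K'$, and let $I$ be an interval with $0\in I^\circ$. The compression of $\pi_x(z)$ to $l^2(I^\circ)\otimes\C^k$ has trace $\sum_{j\in I^\circ}\ph(h^jx)$ and norm at most $1$. Its rank is at most $k$ times the number of $j\in I^\circ$ with $h^jx\in\supp(g)$. Let $H$ be its spectral subspace for $(t,\infty)$. For all $x'\in K'$ near $x$, the quadratic form of $\pi_{x'}(z)$ is at least $t$ on the unit sphere of $H$, and
\[
\dim H\geq\sum_{j\in I^\circ}\ph(h^jx')-(k+1)t\cdot\#\{j\in I^\circ\colon h^jx'\in K'\}.
\]
Apply Lemma~\ref{Towers} with these neighborhoods and with $\theta=t$. We get towers with bases $W_i$, and subspaces $H_i$, such that
\[
\sum_i\dim(H_i)\mu(W_i)\geq\mu(\ph)-(2k+1)t\mu(K')>3m\mu(K).
\]
Apply Lemma~\ref{Match} to $m$ copies of $K$ and $\dim(H_i)$ copies of each $W_i$, and then apply Lemma~\ref{Blocks}. Take $f$ supported where all the resulting functions $f_j$ are strictly positive.
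\end{proof}

\begin{lem}\label{Sparse}
Let $e\in A_+$ and $N\in\N$. Suppose $\rank\pi_x(e)\geq N$ for all $x\in U$. Then there is a gauge $K$ such that $N\mu(K)\leq2d_\mu(e)$ for all $\mu\in M(U)$.
\end{lem}

\begin{proof}
Let $K'$ be a gauge. By compactness there are $L\in\N$, $t>0$, and a finite open cover of $K'$, such that for each member of the cover there is an $N$-dimensional subspace of $l^2([-L,L])$ on which $\langle\pi_x(e)\xi,\xi\rangle\geq t\|\xi\|^2$ for all $x$ in that member. Take $\ell$ from Lemma~\ref{Blocks}, and take $S\subset K'$ from Lemma~\ref{Marker}, with $L+\ell$ in place of $L$. Partition $S$ into sets in $\cB$ subordinate to the cover, and apply Lemma~\ref{Blocks} to their interiors. This gives $N\mu(S)\leq d_\mu(e)$.

Since $S$ generates $U$, we have $\mu(S)>0$ for $\mu\neq0$. So $\overline S$ has a compact neighborhood $K\in\cB$ in $U$ with $\mu(K)\leq2\mu(S)$ for all $\mu$.
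\end{proof}

The next lemma replaces cancellation. The defect $c$ in it may be much larger than the spare dimension. This does no harm, since the spare dimension is an index and is not used up.

\begin{lem}\label{Extend}
Let $K$ be a gauge, let $\sigma,y\in M_k(A)_+$, and let $v\in\overline{yM_k(A)\sigma}$. For each nonzero $\mu\in M(U)$, let $S$ and $Y$ be the support projections of $\sigma$ and $y$ in $M_k(\cM_\mu)$. Suppose that $v-S$ and $Y-S$ are of trace class and that $\tau_\mu(Y-S)>3\mu(K)$. Let $c\in\Her(\sigma)\cap M_k(I_U)$ be positive, and let $\ep>0$. Then there is $w\in M_k(J_U)\cap\overline{yM_k(A)c}$ such that
\[
\|(v+w)^*(v+w)-v^*v-c\|<\ep.
\]
\end{lem}

\begin{proof}
We first claim that for every $\Lambda>0$,
\begin{equation}\label{Eq:Index}
d_\mu\big((y-\Lambda vv^*)_+\big)\geq\tau_\mu(Y-S).
\end{equation}
For $0<t<1$, set $G(\lambda)=1/\max(\lambda,t)$ and $F(\lambda)=\lambda G(\lambda)$. Let $x=G(v^*v)v^*$. Since $v=vS$, the element $v^*v-S$ is of trace class, and $G$ is Lipschitz with $G(1)=1$, the element $x-S$ is of trace class. So
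\[
F(vv^*)-F(v^*v)=vx-xv=[v-S,\,x]+[S,\,x-S]
\]
is of trace class and has trace zero. As $F(v^*v)\leq S$, we get $\tau_\mu(Y-F(vv^*))\geq\tau_\mu(Y-S)$. Letting $t\to0$, we find that the projection $Q\leq Y$ onto the part of $\ker(v^*)$ in the range of $Y$ has trace at least $\tau_\mu(Y-S)$. The quadratic form of $y-\Lambda vv^*$ is strictly positive on nonzero vectors in the range of $Q$. Hence $Q$ is subequivalent to the support of $(y-\Lambda vv^*)_+$, which proves~(\ref{Eq:Index}).

Choose $f\in C(X)_+$ with $\{f>0\}=\sint(K)$. It generates $I_U$ as an ideal. So there are rows $z_1,\dots,z_r\in M_{1,k}(A)c^{1/2}$ with $\|c-\sum_jz_j^*f^2z_j\|<\ep/2$.

Set $y'=(y-\Lambda vv^*)_+\in\Her(y)$. By~(\ref{Eq:Index}) and Proposition~\ref{Comp}, there is a column $\xi\in\overline{y'M_{k,1}(A)}$, with $\|\xi\|\leq2$, such that $f\xi^*\xi f$ is as close to $f^2$ as we like. Moreover $\xi^*(y-\Lambda vv^*)\xi\geq0$, so $\|v^*\xi\|^2\leq4\|y\|/\Lambda$. For large $\Lambda$, the element $v_1=v+\xi fz_1$ therefore satisfies
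\[
\|v_1^*v_1-v^*v-z_1^*f^2z_1\|<\ep/(2r).
\]
Now $v_1$ satisfies the same hypotheses as $v$. Repeat the construction with $z_2,\dots,z_r$, and take $w=v_r-v$.
\end{proof}

\section{The real rank of the crossed product}\label{Sec:RR}

In this section we assume (C) and (D), in addition to (F) and (S). We use two theorems of Brown~\cite{Br}: projections lift modulo AF ideals, and an extension of an AF algebra by an AF algebra is AF.

\begin{lem}\label{AF}
Let $Z\subset X$ be closed and invariant, and let $B$ be a hereditary subalgebra of $A/I_{X\SM Z}$. Suppose there is $N$ with $\rank\pi_x(b)\leq N$ for all $b\in B$ and $x\in Z$. Then $B$ is AF. If $B$ is unital, then an element of $K_0(B)$ which has rank zero in $\pi_x$ for all $x\in Z$ is zero.
\end{lem}

\begin{proof}
The algebra $B$ is subhomogeneous, so it has a finite composition series with homogeneous subquotients. Their spectra are Hausdorff and locally closed in $\Prim(A)$. By (C) they are totally disconnected. So the subquotients are AF, and hence so is $B$.

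Let $B$ be unital, and write it as the closure of an increasing union of unital finite dimensional subalgebras. The matrix sizes in the Bratteli diagram are at most $N$. A nonzero class has a nonzero coordinate at every sufficiently late stage, and each nonzero coordinate has a predecessor with nonzero coordinate. By K\"onig's Lemma there is an infinite path along which the coordinates are nonzero. The matrix sizes on this path are eventually constant, and from then on each of its vertices receives exactly one edge. So the path defines an irreducible representation of $B$ in which the class has nonzero rank. Every irreducible representation of $B$ is finite dimensional and has the same kernel as some $\pi_x|_B$, so it is equivalent to the nondegenerate part of $\pi_x|_B$.
\end{proof}

\begin{prp}\label{Core}
Let $U$ be cocompact, and let $s\in A$ be a selfadjoint contraction with $s^2-1\in I_U$. Suppose that:
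\begin{itemize}
\item[(1)] The class of $\frac12(1+s)$ in $K_0(A/I_U)$ is in the image of $K_0(A)$.
\item[(2)] $\rank\pi_x\big((\frac18-|s|)_+\big)\geq24$ for all $x\in U$.
\end{itemize}
Then there is a projection $p\in\Her\big((s+\frac14)_+\big)$ such that $p(s-\frac34)_+=(s-\frac34)_+$.
\end{prp}

\begin{proof}
If $U=\E$, take $p=\frac12(1+s)$. Otherwise, set $e=(\frac18-|s|)_+$. By Lemma~\ref{Sparse}, there is a gauge $K$ with $d_\mu(e)\geq12\mu(K)$ for all $\mu\in M(U)$.

Let $g$ be continuous and nondecreasing, and equal to $0$ on $(-\infty,-\frac14]$, to $\frac12$ on $[-\frac18,\frac18]$, and to $1$ on $[\frac14,\infty)$. Set $q=g(s)$. A continuous function of $s$ which vanishes near $\pm1$ lies in the Pedersen ideal of $I_U$. So $q^2-q\in J_U$, and bounded Borel functions of $s$ which vanish near $\pm1$ are of trace class in each $\cM_\mu$. Let $S_0$ and $Y_0$ be the spectral projections of $s$ for $(\frac14,\infty)$ and $(-\frac14,\infty)$. Then
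\begin{equation}\label{Eq:Room}
\tau_\mu(q-S_0)\geq6\mu(K)\qquad\text{and}\qquad\tau_\mu(Y_0-q)\geq6\mu(K).
\end{equation}

By (1), there are $m$, $k$, and a projection $P\in M_k(A)$ congruent modulo $M_k(I_U)$ to $D=q\oplus1_m\oplus0$. We can arrange that $P-D\in M_k(J_U)$. Indeed, choose a selfadjoint $T\in D+M_k(J_U)$ close to $P$. The spectral projection of $T$ for $(\frac12,\infty)$ differs from $T$ by a multiple of $T^2-T\in M_k(J_U)$, and we use it in place of $P$.

Now $\tau_\mu(P-D)=\mu(\ph)$ for some real valued $\ph\in C_c(\sint(K))$. Choose an integer combination $\psi$ of characteristic functions of sets in $\cB$, supported in $K$, with $|\ph-\psi|\leq1$. By (D), there is $\eta\in K_0(I_U)$ with $|\tau_\mu(\eta)+\mu(\psi)|\leq\mu(K)$ for all $\mu$. Adding a representative of $\eta$ to $P$, increasing $m$ and $k$, and permuting coordinates, we may assume that
\begin{equation}\label{Eq:Rel}
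|\tau_\mu(P-D)|\leq2\mu(K)\qquad\text{for all }\mu\in M(U).
\end{equation}

We apply Lemma~\ref{Extend} twice. Let $g_0$ be a continuous function with values in $[0,1]$, strictly positive exactly on $(\frac14,\infty)$, and equal to $1$ on $[\frac12,\infty)$. Set
\[
\sigma=g_0(s)\oplus1_m\oplus0\qquad\text{and}\qquad y=(s+\tfrac14)_+\oplus1_m\oplus0.
\]
Their supports are $S=S_0\oplus1_m\oplus0$ and $Y=Y_0\oplus1_m\oplus0$. By (\ref{Eq:Room}) and~(\ref{Eq:Rel}), both $\tau_\mu(P-S)$ and $\tau_\mu(Y-P)$ are at least $4\mu(K)$.

Let $\ep>0$. Apply the lemma to $P\sigma^{1/2}\in\overline{PM_k(A)\sigma}$, with $c=\sigma^{1/2}(1-P)\sigma^{1/2}$. We obtain $v\in\overline{PM_k(A)\sigma}$, congruent to $P$ modulo $M_k(J_U)$, with $\|v^*v-\sigma\|<\ep$. Next apply it to $v^*\in\overline{yM_k(A)P}$, with $c=(P-2vv^*)_+$. Since $vv^*+c\geq\frac12P$, we obtain
\[
w\in v^*+\overline{yM_k(A)c}\qquad\text{with}\qquad w^*w\geq\tfrac14P.
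\]
Taking the inverse in $PM_k(A)P$, set $R=w(w^*w)^{-1}w^*$. This is a projection in $\Her(y)$.

Let $G$ be a continuous function which vanishes on $[0,\frac12]$ and equals $1/\lambda$ for $\lambda\geq\frac34$, and set $F(\lambda)=\lambda G(\lambda)$. Then $cG(vv^*)=0$, so $wG(vv^*)v=F(v^*v)$. Hence $RF(v^*v)=F(v^*v)$. Let $g_1$ be a continuous function with values in $[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. Set $\sigma_1=g_1(s)\oplus1_m\oplus0$. As $F(\sigma)\sigma_1=\sigma_1$, we conclude that $\|R\sigma_1-\sigma_1\|\to0$ as $\ep\to0$.

For small $\ep$, the corner $R_{11}\in\Her((s+\frac14)_+)$ is therefore almost a projection, and $R_{11}g_1(s)$ is close to $g_1(s)$. So the element
\[
p_1=g_1(s)+(1-g_1(s))^{1/2}R_{11}(1-g_1(s))^{1/2}
\]
is close to $R_{11}$. It lies in the same hereditary subalgebra, and it acts as the identity on $(s-\frac34)_+$. Let $p$ be its spectral projection for $(\frac12,\infty)$.
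\end{proof}

\begin{thm}\label{TRR}
Conditions (F), (S), (C), (D) and (L) imply that $A$ has real rank zero.
\end{thm}

\begin{proof}
Let $a\in A$ be selfadjoint and let $\delta>0$. Set $W=(\delta-|a|)_+$ and $B=\Her(W)$. Then $B$ is an ideal in $B+C^*(1,a)$. Let $\kappa(t)=\max(-1,\min(t,1))$, and set $s_0=\kappa(a/\delta)$. Thus $s_0^2-1\in B$.

The set $Z=\{x\colon\rank\pi_x(W)<24\}$ is closed and invariant. By Lemma~\ref{AF}, the quotient $B/(B\cap I_{X\SM Z})$ is AF. Lifting a projection modulo this AF ideal, we find a selfadjoint contraction $s_1\in s_0+B$ with $s_1^2-1\in I_{X\SM Z}$. By (C), we have $(\frac12-s_1^2)_+\in I_U$ for some cocompact $U\subset X\SM Z$. So $s_2=\kappa(2s_1)$ satisfies $s_2\in s_0+B$ and $s_2^2-1\in I_U$.

We have $\rank\pi_x(W)\geq24$ for all $x\in U$. Since $U$ is generated by a compact set, there are $f\in C_c(U)_+$ and $t>0$ such that $e_0=(W^{1/2}fW^{1/2}-t)_+$ also has rank at least $24$ in $\pi_x$ for all $x\in U$. Choose a positive contraction $e\in B\cap I_U$ with $ee_0=e_0$, and set $s=(1-e)s_2(1-e)$. Then $s\in s_0+B$, $s^2-1\in I_U$, and $se_0=0$. By (L), Proposition~\ref{Core} applies to $s$. Let $p$ be the resulting projection.

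Set $a_+=(a-\delta)_+$ and $a_-=(-a-\delta)_+$. Since $Ba_\pm=0$, we have $sa_\pm=\pm a_\pm$. Hence $pa_+=a_+$ and $pa_-=0$. The element
\[
a_+-a_-+\delta(2p-1)=(2p-1)(a_++a_-+\delta)
\]
is selfadjoint and invertible, and it is within $2\delta$ of $a$.
\end{proof}

Without (L), open sets still contain projections which fill most of them. The integrality in (D) supplies the small amount of lifting needed for this.

\begin{prp}\label{Fill}
Let $K$ be a gauge for $U$, let $V\in\cB$ be open with compact closure in $U$, and let $\ep>0$. Then there are a projection $r\in\Her(V)$, a function $\chi\in C_0(V)$ with $0\leq\chi\leq1$ and $r\chi=\chi$, and an open set $C\subset\{\chi=1\}$, such that $\mu(V\SM C)\leq\ep\mu(K)$ for all $\mu\in M(U)$.
\end{prp}

\begin{proof}
Choose a compact set $C_0\subset V$ which carries all of $V$ except for measure at most $\frac12\ep\mu(K)$. By (C), it lies in a cocompact set $U_1$ covered by the translates of $V$. There is an open set $V_1\in\cB$ which contains $C_0$, has closure in $V\cap U_1$, and generates $U_1$. Measures in $M(U)$ restrict to measures in $M(U_1)$. So it suffices to treat the case in which $V$ generates $U$ and $K=\overline V$.

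Choose $N\geq24$ with $24/N<\ep/3$. By (D), there is $\eta\in K_0(I_U)$ with
\[
|\tau_\mu(\eta)-\mu(V)|\leq\mu(V)/(2N)\qquad\text{for all }\mu\in M(U).
\]
Let $Z$ be the closed invariant set of points whose orbits visit $V$ at most $N$ times. The orbits in $Z\cap U$ are proper in $U$, so they avoid $\partial V$. Thus $V\cap Z$ is clopen in $Z$. Its characteristic function $e$ is a full projection in the image of $I_U$ in $A/I_{X\SM Z}$. Applying the inequality to counting measures shows that $\eta$ and $[e]$ have the same rank in $\pi_x$ for all $x\in Z$. By Lemma~\ref{AF}, applied to the corner given by $e$, the image of $\eta$ in $K_0(A/I_{X\SM Z})$ is $[e]$.

Choose a compact set $C_1$ with $V\cap Z\subset C_1\subset V$ and $\mu(V\SM C_1)\leq\frac13\ep\mu(V)$. Choose $f_1\in C_c(V)$, with $0\leq f_1\leq1$, equal to $1$ near $C_1$. By (C) and continuity of $K_0$, there is a cocompact set $U'\subset X\SM Z$ such that $f_1$ is a projection modulo $I_{U'}$, and such that its class in $K_0(A/I_{U'})$ is the image of $\eta$. If $U'=\E$, take $r=\chi=f_1$ and $C=\{f_1=1\}$. So assume $U'\neq\E$, and let $K'$ be a gauge for $U'$.

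By compactness, there are $L$ and a compact set $V_0\in\cB$, contained in $V\cap U'$, such that each $x\in K'$ has at least $N$ visits to $V_0$ at times in $[-L,L]$. Take $S\subset K'$ from Lemma~\ref{Marker}. For each $x\in S$, select the first $24$ of these visits, and let $T$ be the closure of the set of selected points. Then $T\in\cB$, every orbit in $U'$ meets $T$ at least $24$ times, and $\mu(T)\leq(24/N)\mu(V)$ for $\mu\in M(U)$. Choose $f_2\in C_c(V\cap U')$, with $0\leq f_2\leq1$ and $f_2=1$ on $T$, such that $\mu(\supp(f_2))\leq\frac23\ep\mu(V)$.

The function $s=(1-f_2)(2f_1-1)$ vanishes on $T$, and it satisfies the hypotheses of Proposition~\ref{Core} for $U'$. It equals $-1$ off $V$, and it equals $1$ on $C_1\SM\supp(f_2)$. Let $r$ be the projection obtained from that proposition. Take $\chi=\min\big(1,\,8(s-\frac34)_+\big)$ and $C=\{s>\frac78\}$.
\end{proof}

\section{The tracial rank of the crossed product}\label{Sec:TR}

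In this section we assume (F), (S), (C), (D) and (R).

\begin{lem}\label{Loops}
Let $K$ be a gauge for a cocompact set $U$, let $\cF\subset A$ be finite, and let $\ep,\theta>0$. There are a finite dimensional subalgebra $E\subset A$ with identity $p$, a function $\chi\in C(X)$ with $0\leq\chi\leq1$, and an open set $C\subset\{\chi=1\}$, such that:
\begin{itemize}
\item[(1)] $\|[a,p]\|<\ep$ and $\dist(pap,E)<\ep$ for $a\in\cF$.
\item[(2)] $p\chi=\chi$, and $\mu(K\SM C)\leq\theta\mu(K)$ for all $\mu\in M(U)$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), it suffices to make $\dist(ap,E)$ as small as we like when $a$ is $u$, $u^*$, or a member of a given finite set $\mathcal G\subset C(X,\R)$. Indeed, such estimates pass to sums and products, and estimates for $a$ and $a^*$ control $[a,p]$. Fix $\delta>0$, and choose $\ell$ with $\pi/(2\ell)<\delta$.

Let $x\in K$. By (R), there are $a$ arbitrarily large and negative, and $b$ arbitrarily large and positive, such that $h^ax$ and $h^{b-\ell}x$ are both as close as we like to a point of $\alpha(x)\cap\omega(x)$. So Lemma~\ref{Towers} gives towers, with bases $W_i$ and intervals $I_i=[a_i,b_i]$, which satisfy its conclusion with $\theta/2$ in place of $\theta$ and have the following additional property. With $n_i=b_i-a_i-\ell$, every $f\in\mathcal G$ varies by less than $\delta$ on each level $h^jW_i$, and also on $h^jW_i\cup h^{j-n_i}W_i$ for $b_i-\ell\leq j\leq b_i$.

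Apply Proposition~\ref{Fill} to each $W_i$, with a very small tolerance, getting $r_i$, $\chi_i$ and $C_i$. The projections $u^jr_iu^{-j}$, for $j\in I_i$, are mutually orthogonal. Define
\[
w_{i,j}=\begin{cases}u^jr_i & a_i+\ell\leq j\leq b_i-\ell\\[2pt]
\cos(t_{i,j})\,u^jr_i+\sin(t_{i,j})\,u^{j-n_i}r_i & b_i-\ell\leq j\leq b_i,\end{cases}
\qquad t_{i,j}=\frac{\pi(j-b_i+\ell)}{2\ell}.
\]
Then $w_{i,b_i}=w_{i,a_i+\ell}$. Below, the index $j$ runs over $[a_i+\ell,\,b_i-1]$. For these $j$, the $w_{i,j}$ are partial isometries with initial projection $r_i$ and mutually orthogonal ranges. So the elements $w_{i,j}w_{i,j'}^*$ span a finite dimensional algebra $E$, with identity $p=\sum_{i,j}w_{i,j}w_{i,j}^*$.

The element $v=\sum_{i,j}w_{i,j+1}w_{i,j}^*$ is a unitary in $E$, and
\[
up-v=\sum_{i,j}(uw_{i,j}-w_{i,j+1})w_{i,j}^*.
\]
The summands have norm at most $\pi/(2\ell)$. They have orthogonal initial projections, and their ranges lie over disjoint sets of levels. So $\|up-v\|<\delta$, and hence also $\|u^*p-v^*\|<\delta$.

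For $f\in\mathcal G$, let $\lambda_{i,j}$ be a value of $f$ on $h^jW_i$. Then $\|(f-\lambda_{i,j})w_{i,j}\|\leq\delta$. The same orthogonality argument gives $\|fp-\sum_{i,j}\lambda_{i,j}w_{i,j}w_{i,j}^*\|\leq\delta$. This proves (1).

Finally, $p\geq u^jr_iu^{-j}$ for $j\in I_i^\circ$. So (2) holds with
\[
\chi=\sum_i\sum_{j\in I_i^\circ}\chi_i\circ h^{-j}\qquad\text{and}\qquad C=\bigcup_i\bigcup_{j\in I_i^\circ}h^jC_i.\qedhere
\]
\end{proof}

\begin{thm}\label{TTR}
Conditions (F), (S), (C), (D) and (R) imply that $A$ has tracial rank zero.
\end{thm}

\begin{proof}
Let $\cF$, $\ep$, $n$, $b$, $\sigma_1$ and $\sigma_2$ be as in Definition~\ref{DTR}. Set
\[
\gamma=\tfrac14(\sigma_1-\sigma_2),\qquad b_1=(b-\sigma_1+\gamma)_+,\qquad b_2=(b-\sigma_2-\gamma)_+.
\]
Then $b_1=(b_2-2\gamma)_+\neq0$. By (C), there is a cocompact set $U$ such that $I_U$ contains $b_1$ and is contained in the ideal generated by $b_2$. Choose $g_1\in C_c(U)_+$ and $x_1,\dots,x_m\in A$ with $\|b_1-\sum_jx_j^*g_1^2x_j\|<\gamma/2$. Choose a gauge $K\supset\supp(g_1)$, and a positive contraction $g_2\in C_c(U)$ equal to $1$ on $K$. Choose $z_1,\dots,z_{m'}\in A$ with $\|g_2-\sum_jz_j^*b_2z_j\|<\frac14$. Finally, choose $\theta>0$ with $1-\theta>3nmm'\theta$.

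Apply Lemma~\ref{Loops}, after adding $b$, $g_1$, $g_2$, the $x_j$ and the $z_j$ to $\cF$. Conditions (1) and (2) of Definition~\ref{DTR} hold. If the tolerance is small enough, then
\[
\Big\|\big((1-p)b(1-p)-\sigma_1+\gamma\big)_+-\sum_jx_j^*g_1(1-p)g_1x_j\Big\|<\gamma
\]
and
\[
\Big\|pg_2p-\sum_jz_j^*(pbp-\sigma_2-\gamma)_+z_j\Big\|<\tfrac12.
\]
Since $1-p\leq1-\chi^2$, the first estimate gives
\begin{equation}\label{Eq:Rem}
\big((1-p)b(1-p)-\sigma_1\big)_+\precsim g_1^2(1-\chi^2)\otimes1_m.
\end{equation}
The function on the right vanishes off the compact set $K\SM C$.

Set $y=(pbp-\sigma_2)_+$. The second estimate gives $(pg_2p-\frac12)_+\precsim y\otimes1_{m'}$. In $\cM_\mu$, both $p$ and $g_2$ act as the identity on the characteristic function of $K\cap C$. So for nonzero $\mu\in M(U)$,
\[
d_\mu(y)\geq\frac{\mu(K\cap C)}{m'}\geq\frac{(1-\theta)\mu(K)}{m'}>3nm\,\mu(K\SM C).
\]
Condition (3) now follows from (\ref{Eq:Rem}) and Proposition~\ref{Comp}.
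\end{proof}

\section{Necessity of the conditions}\label{Sec:Nec}

We now drop all standing assumptions.

\begin{lem}\label{NecF}
If $A$ has real rank zero, then (F) and (L) hold. If $A$ has tracial rank zero, then (F) and (R) hold.
\end{lem}

\begin{proof}
An orbit of period $m$ gives a surjection $\pi\colon A\to M_m(C(S^1))$ such that $\det\pi(u)$ has winding number $\pm1$. Real rank zero passes to quotients and matrix algebras, and it allows projections to be lifted from quotients~\cite{BP}. This proves the first statement.

Suppose $A$ has tracial rank zero and $\pi$ is as above. Apply Definition~\ref{DTR} with $\cF=\{u\}$, $b=1$ and $n=m+1$. Comparing ranks gives $\pi(p)=1$. So $\pi(u)$ is close to a finite dimensional unital subalgebra, which contradicts the winding number. Thus (F) holds.

Suppose $\alpha(x)\cap\omega(x)=\E$. If one limit set contained $x$, it would contain the other. So the orbit of $x$ meets neither. Therefore there is $f\in C(X)$ equal to $1$ at $h^nx$ for $n\geq0$ and to $0$ at $h^nx$ for $n<0$. There is also $b\in C(X)$, with $0\leq b\leq1$ and $b(x)=1$, which vanishes on the rest of the orbit. Set $T=uf+1-f$. Then $\pi_x(T)$ is an isometry, and $\pi_x(b)=1-\pi_x(TT^*)$ is a nonzero projection.

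Apply Definition~\ref{DTR} with $\cF=\{b,T\}$, $\sigma_2=\frac12$, $\sigma_1=\frac34$, and $\ep$ small. Then $\pi_x(pTp)$ is almost an isometry in the corner given by $\pi_x(p)$. It is close to the finite dimensional algebra $\pi_x(E)$, so it is almost unitary in that corner. Hence $\|\pi_x(pbp)\|<\frac12$. Condition (3) now forces $\|\pi_x((1-p)b(1-p))\|\leq\frac34$. So $\|\pi_x(b)\|\leq\frac34+\ep<1$, a contradiction.
\end{proof}

\begin{lem}\label{NecD}
Suppose $A$ has real rank zero or tracial rank zero. Then (C) holds. If (S) holds, then so does (D).
\end{lem}

\begin{proof}
Let $C\subset V\subset X$, with $C$ compact and nonempty and $V$ open. Choose $b\in C_c(V)$ with $0\leq b\leq1$ and $b=1$ on $C$, and let $n\in\N$. We claim that there are a projection $r\in A$ and an element $y\in A_+$ with
\begin{equation}\label{Eq:Sand}
r\precsim b,\qquad(b-\tfrac78)_+\precsim r\oplus y,\qquad y\otimes1_n\precsim r.
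\end{equation}
In the real rank zero case, take $y=0$, and take $r$ from an approximate identity of projections for $\Her(b)$. In the other case, apply Definition~\ref{DTR} with $\cF=\{b\}$, $\sigma_2=\frac12$, $\sigma_1=\frac34$, and $\ep$ small. Choose $c\in E_+$ close to $pbp$, and let $r\in E$ be the support of $(c-\frac13)_+$. Then $(pbp-\frac12)_+\precsim r\precsim b$. So (\ref{Eq:Sand}) holds with $y=((1-p)b(1-p)-\frac34)_+$.

By Lemma~\ref{NecF}, (F) holds. The ideal generated by a projection has compact primitive ideal space, so $r$ generates $I_{U'}$ for a cocompact set $U'$. If $V$ is invariant, then (\ref{Eq:Sand}) gives $C\subset U'\subset V$. This proves (C).

Now assume (S), and let $K$ be a gauge for a cocompact set $U$. For $V\subset U$, (\ref{Eq:Sand}) gives $r\in I_U$ and
\[
(1+\tfrac1n)^{-1}\mu(C)\leq\tau_\mu(r)\leq\mu(V)\qquad\text{for all }\mu\in M(U).
\]
Therefore, for every open $W\in\cB$ contained in $K$, the function $\mu\mapsto\mu(W)$ is in the closure of the range of $\rho_U$. It remains to approximate a given $\Phi\in\Aff_\Z(U)$ by integer combinations of such functions.

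Let $\ep>0$. Choose a real valued $\ph\in C_c(\sint(K))$ with $|\Phi(\mu)-\mu(\ph)|\leq\ep\mu(K)$ for all $\mu$. For $x\in K$ and every sufficiently large interval $I$, there is $k\in\Z$ such that
\[
\Big|k-\sum_{j\in I}\ph(h^jx)\Big|<2\ep\cdot\#\{j\in I\colon h^jx\in\sint(K)\}.
\]
This is clear if the orbit visits $\sint(K)$ infinitely often. Otherwise the orbit is proper and avoids $\partial K$, and we take $k$ to be the value of $\Phi$ on its counting measure. The inequality persists on a neighborhood of $x$. Lemma~\ref{Towers}, with $\ell=0$ and $\theta\|\ph\|\leq\ep$, now gives open sets $W_i\in\cB$ and integers $k_i$ such that
\[
\Big|\Phi(\mu)-\sum_ik_i\mu(W_i)\Big|\leq4\ep\mu(K)\qquad\text{for all }\mu\in M(U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM}]
Suppose $A$ has tracial rank zero or real rank zero. Lemmas~\ref{NecF} and~\ref{NecD} give (F) and (C), together with (R) or (L) respectively. Then (S) holds, by hypothesis or by Proposition~\ref{FD}. So Lemma~\ref{NecD} gives (D).

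Conversely, (F) and (C) again ensure that (S) holds. Now apply Theorem~\ref{TTR} for (1) and Theorem~\ref{TRR} for (2).
\end{proof}

\section{Examples}\label{Sec:Ex}

We first specialize to dimension zero, with no restriction on the number of minimal sets.

\begin{cor}\label{Cantor}
Let $X$ be totally disconnected. Then $A$ has real rank zero if and only if $h$ has no periodic points. It has tracial rank zero if and only if, in addition, $\alpha(x)\cap\omega(x)\neq\E$ for all $x\in X$.
\end{cor}

\begin{proof}
Assume (F). Conditions (S) and (C) hold because $X$ has a basis of clopen sets. Relatively compact sets in $\cB$ are approximated in measure by clopen sets, so the last part of the proof of Lemma~\ref{NecD} gives (D). For $Z$ closed and invariant, the Pimsner--Voiculescu sequence shows that $K_0(C^*(\Z,Z,h))$ is generated by the classes of clopen subsets of $Z$. These extend to clopen subsets of $X$, so (L) holds.
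\end{proof}

For instance, two minimal Cantor systems joined by a single orbit running from one to the other give an algebra with real rank zero but not tracial rank zero.

\begin{cor}
Let $X$ be finite dimensional, and suppose that $h$ has exactly one minimal set. If $A$ has real rank zero, then it has tracial rank zero.
\end{cor}

\begin{proof}
Every limit set contains the minimal set, so (R) holds.
\end{proof}

Nonsimple C*-algebras with tracial rank zero need not have real rank zero~\cite{HLX}. The next example shows that this occurs for homeomorphisms of one dimensional spaces.

\begin{exa}
Let $G$ be the product of the circle and the group $\Z_2$ of $2$-adic integers, and let $\zeta\in G$ generate a dense subgroup. Define words by
\[
w_0=2\qquad\text{and}\qquad w_{n+1}=w_n\,0^{L_n}\,w_n\,1^{L_n}\,w_n.
\]
Here we choose $L_n\geq|w_n|$ so that the elements $\zeta_n=(|w_n|+L_n)\zeta$ are dense in $G$. Let $(\Omega,\sigma)$ be the subshift generated by these words. Set $X=\Omega\times G$ and $h(\omega,g)=(\sigma\omega,\,g+\zeta)$. Then (F) holds. The sets $Y_0=\{0^\infty\}\times G$ and $Y_1=\{1^\infty\}\times G$ are minimal. Their complement $U$ consists of the points whose first coordinate contains the letter $2$, and it is cocompact.

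Let $B_n\subset\Omega$ be the set of sequences with $w_n$ starting at position $0$. It is the disjoint union of three translates of $B_{n+1}$. For $\mu\in M(U)$ and a character $\gamma$ of $G$, set $m_n(\gamma)=\int_{B_n\times G}\gamma\,d\mu$. Then
\[
m_n(\gamma)=\big(1+\gamma(\zeta_n)+\gamma(\zeta_n)^2\big)m_{n+1}(\gamma)\qquad\text{and}\qquad|m_n(\gamma)|\leq3^{-n}\mu(B_0\times G).
\]
Density of the $\zeta_n$ forces $m_n(\gamma)=0$ for $\gamma\neq1$. A cylinder set containing the letter $2$ is a disjoint union of translates of $B_n$, up to measure $O(3^{-n})$. So $\mu$ is unique up to a scalar, and it has full support in $U$ if it is nonzero. By Lemma~\ref{Avg}, every orbit in $U$ is dense.

Thus the nonempty open invariant sets are $U$, $U\cup Y_0$, $U\cup Y_1$ and $X$, and (C) holds. An orbit in $U$ visits $B_0\times G$ infinitely often. So one of its limit sets is $X$, and (R) holds.

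Since $L_n\geq5^n$, every neighborhood of $Y_0$ or $Y_1$ has infinite measure for nonzero $\mu\in M(U)$. So on the three larger open invariant sets, the invariant Radon measures are the combinations of the Haar measures on the $Y_i$ which they contain. In all four cases, the classes of compact open sets already generate a subgroup with dense image. So (D) holds, and $A$ has tracial rank zero.

The Pimsner--Voiculescu sequence maps $K_0(A)$ onto the invariant part of $K^1(X)=C(\Omega\times\Z_2,\Z)$, which consists of the constant functions. The corresponding group for $Y_0\cup Y_1$ is $\Z^2$. By naturality, (L) fails. So $A$ does not have real rank zero.

If the letter $1$ is replaced by $0$ in the construction, the same arguments give (F), (C), (D) and (R). Now the only proper nonzero quotient of $A$ comes from $Y_0$, and the projection $X\to G$ splits the quotient map. So (L) holds too, and $A$ has both tracial rank zero and real rank zero.
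\end{exa}

\end{document}
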